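\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand\A{{\mathbb A}}
\newcommand\B{{\mathbb B}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\cC{{\mathcal C}}
\newcommand\sL{{\mathsf L}}
\newcommand\sC{{\mathsf C}}
\newcommand\sS{{\mathsf S}}
\newcommand{\ti}{\vartheta}
\newcommand\la{\lambda}
\newcommand\om{\omega}
\newcommand\de{\delta}
\newcommand\ep{\epsilon}
\newcommand\ssm{\smallsetminus}
\newcommand\noin{\noindent}
\newcommand\ov{\overline}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}
\DeclareMathOperator{\type}{type}

\begin{document}

\title[The tableau formula for eta polynomials]
{An elementary proof of the tableau formula for eta polynomials}
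\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive Tamvakis' tableau formula for the eta polynomials directly from
their definition by raising operators. Typed $k$-strict partitions are
encoded as words in three letters, and the effect of adjoining one variable
is computed two adjacent letters at a time. The proof needs no Pieri rule,
Giambelli theorem, or Schubert polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k\geq 1$. The eta polynomials $H_\la(x\,;y)$ of Buch, Kresch,
and Tamvakis \cite{BKT3} are raising operator expressions which represent the
Schubert classes on even orthogonal Grassmannians. They are indexed by the
typed $k$-strict partitions $\la$ of \cite{BKT1}. Tamvakis
\cite[Theorem 3]{T2} expanded them into monomials, proving that
\[
H_\la(x\,;y)=\sum_U 2^{n(U)}(xy)^U,
\]
where $U$ ranges over the typed $k'$-bitableaux of shape $\la$. We give a
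short and self-contained proof of this result, for every $k$ and $\la$
(Theorem \ref{tabthm}).

The heart of the matter is a reduction formula which removes one $x$ variable.
In \cite{T2} it is obtained from two inputs: the Pieri rule for raising
operator expressions \cite[Theorem 5]{BKT3}, and the reduction formula for
theta polynomials \cite[Theorem 4]{T1}. Both rest on the substitution
algorithm and sign-reversing involution of \cite{BKT2}. The later papers
\cite{T4, T5} prove more general tableau formulas, for Schubert and
Grothendieck polynomials defined through the nilCoxeter and idCoxeter
algebras. To return from these to $H_\la$, one must know that $H_\la$ is a
Schubert polynomial \cite[Prop.\ 6.3]{BKT3}. This depends on the Giambelli
theorem, which is proved in \cite{BKT3} by the Pieri rule, in \cite{T3} by
divided differences and a formula for the class of a point, and in \cite{AF}
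by geometry.

Our argument bypasses all of these results. Adjoining a variable $t$
multiplies a generating series by $(1+tz)/(1-tz)$ in every row of $\la$. We
encode $\la$ as a word and remove this factor gradually, passing along the
word from right to left and then back. Each step is a one-line identity of
rational functions which involves two adjacent letters. The result is an
explicit operator $D$ on words (Proposition \ref{adjoin}). We then count the
terms of $D$ one position at a time (Proposition \ref{count}), and recognize
the answer as the rule for typed $k'$-horizontal strips (Proposition
\ref{strips}). The only outside facts that we use are the Jacobi-Trudi and
tableau formulas for Schur polynomials.

Several of the ideas come from earlier work. The word of $\la$ is a recoding
of the Grassmannian signed permutation attached to $\la$, and $D$ is modeled
on Lam's nilCoxeter element $D(t)$ \cite{L}; see also \cite{FK}. The link
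between such elements and strips goes back to \cite{T1, T2}. Lemma
\ref{vanish} is a form of the alternation lemmas of \cite[\S 1]{BKT2}. Lemmas
\ref{step} and \ref{turn} are one-parameter versions of the left divided
difference computations of Ikeda and Matsumura \cite{IM}, extended in
\cite{TW, T3}, which use the Weyl group action of \cite{IMN}. What we add is
that one parameter, moved to the start of the word and back, gives the
reduction formula directly, together with the local count of its terms.

Section \ref{prelim} contains the definitions and two lemmas. In Section
\ref{main} we introduce $D$ and prove the reduction and tableau formulas.

\section{Preliminary results}
\label{prelim}

\subsection{Raising operators and eta polynomials}
A partition $\la$ is {\em $k$-strict} if no part larger than $k$ is repeated,
and $\ell_k(\la)$ is the number of such parts. It is {\em typed} when it
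carries a label $\type(\la)$, which is $1$ or $2$ if $k$ is a part of $\la$,
and $0$ otherwise. Rows $i<j$ of $\la$ are {\em paired} if
$\la_i+\la_j\geq 2k+j-i$. Let $\cC(\la)$ be the set of these pairs.

For $x=(x_1,x_2,\ldots)$ and $y=(y_1,\ldots,y_k)$, set
\[
\ti(z)=\sum_r\ti_rz^r=\prod_{i}\frac{1+x_iz}{1-x_iz}\,\prod_{j=1}^k(1+y_jz).
\]
Write $\ti_\gamma=\prod_i\ti_{\gamma_i}$ for an integer vector $\gamma$, and
let $e_r=e_r(y)$ be the elementary symmetric polynomials. The operator
$R_{ij}$ adds $1$ to $\gamma_i$ and subtracts $1$ from $\gamma_j$. The
{\em eta polynomial} of \cite{BKT3} is
\[
H_\la(x\,;y)=2^{-\ell_k(\la)}\prod_{i<j}(1-R_{ij})
\prod_{(i,j)\in\cC(\la)}(1+R_{ij})^{-1}\star\ti_\la,
\]
where a monomial $R$ in the $R_{ij}$ acts as follows. In type $0$, we have
$R\star\ti_\la=\ti_{R\la}$. In positive type, let $m=\ell_k(\la)+1$, so that
$\la_m=k$. If $R$ involves the index $m$, then
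$R\star\ti_\la=\frac12\ti_{R\la}$. If not, $R\star\ti_\la$ is $\ti_{R\la}$
with its $m$-th factor $\ti_k$ replaced by $\frac12(\ti_k\pm e_k)$. Here and
below the sign is $+$ in type $1$ and $-$ in type $2$.

We will allow a different series in each row. Let $f_1,\ldots,f_\ell$ be power
series with constant term $1$ over a commutative $\Q[y,t]$-algebra. For
$\gamma\in\Z^\ell$ and a set $\cC$ of pairs $i<j$, consider the coefficient
\begin{equation}
\label{coef}
[z_1^{\gamma_1}\cdots z_\ell^{\gamma_\ell}]\ \prod_if_i(z_i)\,
\prod_{i<j}(1-z_j/z_i)\prod_{(i,j)\in\cC}(1+z_j/z_i)^{-1},
\end{equation}
computed in the ring of power series in
$z_1,z_2/z_1,\ldots,z_\ell/z_{\ell-1}$. An extra factor $z_i$ has the effect
of {\em lowering} row $i$, that is, of decreasing $\gamma_i$ by one. An extra
factor $1+z_j/z_i$ removes $(i,j)$ from $\cC$. Since $z_\ell$ occurs with no
negative exponent, a last row with $\gamma_\ell=0$ may be deleted. We may
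therefore pad partitions with zeros.

Let $\wh F_\la$ be (\ref{coef}) for $\gamma=\la$ and $\cC=\cC(\la)$. In
positive type, let $\wt F_\la$ be the same coefficient with row $m$ omitted,
along with all factors containing $z_m$. Put
\begin{equation}
\label{Fdef}
F_\la=\begin{cases}
2^{-\ell_k(\la)}\,\wh F_\la & \text{if $\type(\la)=0$},\\
2^{-\ell_k(\la)-1}\,(\wh F_\la\pm e_k\wt F_\la) & \text{if $\type(\la)>0$},
\end{cases}
\end{equation}
and write $H_\la[f]$ for $F_\la$ when every $f_i$ equals $f$. Since $R_{ij}$
corresponds to multiplication by $z_j/z_i$, we have $H_\la(x\,;y)=H_\la[\ti]$.

Call a series $f$ with constant term $1$ {\em admissible} if $f(z)f(-z)$ is a
polynomial of degree at most $2k$. The series $\ti$ is admissible, for any
number of $x$ variables.

\begin{lemma}
\label{vanish}
Suppose that $f_i=f_{i+1}$, and that every other row is paired in $\cC$ with
both or neither of rows $i$ and $i+1$. Then {\em (\ref{coef})} vanishes in
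each of these cases:

\noin {\em (a)} $(i,i+1)\notin\cC$ and $\gamma_{i+1}=\gamma_i+1$;

\noin {\em (b)} the rows $1,\ldots,i+1$ are mutually paired, $f_i$ is
admissible, and $\gamma_i=\gamma_{i+1}>k$.
\end{lemma}
\begin{proof}
Put $z=z_i$, $w=z_{i+1}$, and $r=\gamma_{i+1}$. The factors which contain just
one of $z$, $w$ have product $G(z)G(w)$, where $G(z)=\sum_s G_sz^s$ and the
$G_s$ depend on the other variables. In case (a), the antisymmetric series
$(z-w)G(z)G(w)$ has no term $z^rw^r$. In case (b), we have
\[
[z^rw^r]\,\frac{1-w/z}{1+w/z}\,G(z)G(w)=\sum_{s\in\Z}(-1)^sG_{r+s}G_{r-s}
=(-1)^r\,[z^{2r}]\,G(z)G(-z).
\]
The factors from rows paired with row $i$ cancel in $G(z)G(-z)$. What remains
is $f_i(z)f_i(-z)$ times factors $1-z_j^2/z^2$ with $j>i+1$, and this contains
no power of $z$ above $z^{2k}$.
\end{proof}

\subsection{Strips and tableaux}
The box $[r,c]$ in row $r$ and column $c$ is a {\em left box} if $c\leq k$,
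and a {\em right box} otherwise. Its {\em level} is $r+|c-k|$; boxes of equal
level are called $(k-1)$-related in \cite{T2}. We adjoin an infinite row zero
to every diagram, so that each column has a bottom box.

For $k$-strict partitions $\mu\subset\la$, let $\B$ be the set of right boxes
of $\mu$ which are bottom boxes of $\la$. Let $\A$ consist of the boxes of
$\B$ whose level is not that of a left box of $\la/\mu$. Define $n(\la/\mu)$
to be one less than the number of connected components of $\A$, where boxes
sharing a vertex are connected.

\begin{defn}
\label{stripdef}
The pair $\mu\subset\la$ is a {\em $k'$-horizontal strip} $\la/\mu$ if
\begin{itemize}
\item[(s1)] the right boxes of $\la/\mu$ lie in distinct columns, and its left
boxes have distinct levels;
\item[(s2)] each left box of $\la/\mu$ shares its level with at most one box
of $\B$;
\item[(s3)] the levels of any two vertically adjacent left boxes of $\la/\mu$
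are the levels of two boxes of $\B$ which lie in one row.
\end{itemize}
If $\la$ and $\mu$ are typed and moreover $\type(\la)+\type(\mu)\neq 3$, the
strip is called {\em typed}.
\end{defn}

\begin{remark}
This is \cite[Definition 1]{T2} written out, as we now check. There one sets
$\nu=(N,\mu)$ with $N$ large, and first requires that $\nu$ arise from $\la$
by removing a vertical strip of left boxes and adding a horizontal strip. As
$\nu$ is $\mu$ moved down one row, this says that $\la/\mu$ has at most one
box in each right column and contains no $2\times2$ square, which is (s1).

The other requirements use $k'$-related boxes, meaning boxes with the same
value of $r+|c-k-\frac12|$. A left box of $\la/\mu$ which is alone in its
column must be $k'$-related to at most one box of $\nu\ssm\la$. If a left
column has several boxes of $\la/\mu$, each must be $k'$-related to exactly
one box of $\nu\ssm\la$, all in the same row. Now a left box of $\nu\ssm\la$
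lies just below a box of $\mu$, so its diagonal misses $\la/\mu$. The right
boxes of $\nu\ssm\la$ lie just below the boxes of $\B$ in columns up to $N$.
Such a box is $k'$-related to a given left box exactly when the box of $\B$
above it has the level of that left box. These requirements thus amount to
(s2) and (s3).
\end{remark}

\begin{defn}[\cite{T2}]
A {\em typed $k'$-bitableau} $U$ of shape $\la$ consists of

\noin (i) a chain $\mu=\la^0\subset\la^1\subset\cdots$ of typed $k$-strict
partitions, eventually equal to $\la$, such that $\type(\mu)\neq2$ and each
$\la^i/\la^{i-1}$ is a typed $k'$-horizontal strip;

\noin (ii) a filling of $\mu$ by $\wh1<\cdots<\wh k$ which increases strictly
along rows and weakly down columns.

\noin Set $n(U)=\sum_in(\la^i/\la^{i-1})$ and
$(xy)^U=\prod_ix_i^{|\la^i|-|\la^{i-1}|}\prod_jy_j^{n_j}$, where $n_j$ counts
the entries $\wh j$.
\end{defn}

One displays $U$ as a filling of $\la$ by writing $i$ in the boxes of
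$\la^i/\la^{i-1}$, or $i^\circ$ if $\type(\la^i)=2$. This loses no
information, because an empty strip preserves the type.

\subsection{The word of a partition}
We use the ordered letters $\sL<\sC<\sS$, which stand for long row, column,
and short row. A {\em word} is a sequence $\om=\om_0\om_1\om_2\cdots$ with
exactly $k$ letters $\sC$ and finitely many letters $\sL$, such that
$\om_0\neq\sL$. If $\om_0=\sS$, then this letter carries a subscript $1$ or
$2$. For $a\geq0$, define
\[
p_a=\#\{b\geq a\ |\ \om_b=\sL\},\qquad q_a=\#\{b\geq a\ |\ \om_b=\sC\},
\qquad d_a=a+p_a.
\]
Thus $d_{a+1}=d_a$ if $\om_a=\sL$, and $d_{a+1}=d_a+1$ otherwise.

An $\sL$ in position $a$ stands for a row of length $k+a$, and an $\sS$ in
position $a$ for a row of length $q_a$. Listing the $\sL$'s from right to
left, and then the $\sS$'s from left to right, gives the rows of a $k$-strict
partition $\la$. It has a part $k$ exactly when $\om_0=\sS$. In that case
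$\om_0$ stands for row $m$, and we take its subscript to be $\type(\la)$.

The positions of the $\sL$'s record the parts larger than $k$, and the
remaining letters trace the boundary of the rest of the diagram. So this is a
bijection from words to typed $k$-strict partitions, and we identify the two.
For instance, when $k=2$, the word $\sS_1\sL\sC\sS\sL\sC\sS\sS\cdots$ is
$(6,3,2,1)$ of type $1$.

Let $\phi(d)$ be the number of left columns of $\la$ whose bottom box has
level at least $d$.

\begin{lemma}
\label{dict}
{\em (a)} For $a\geq1$, the bottom box of column $k+a$ is $[p_a,k+a]$, and has
level $d_a$.

\noin {\em (b)} For $a\geq0$, we have $q_a=\phi(d_a)$.

\noin {\em (c)} Two rows are paired if and only if the rightmost of their two
letters is an $\sL$.
\end{lemma}
\begin{proof}
Part (a) is clear. If the $c$-th $\sC$ from the right is in position $b$, then
column $c$ meets the rows of all the $\sL$'s and of the $\sS$'s to the left of
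$b$. Its length is $b-(k-c)+p_b$, so its bottom box has level $d_b$. Since
$d_b\geq d_a$ if and only if $b\geq a$, we obtain (b).

Two rows longer than $k$ are always paired, by strictness, and two rows of
length at most $k$ never are. An $\sL$ in position $a$ and an $\sS$ in
position $b$ give the rows $i=p_a$ and $j=d_b+1-k+q_b$. Then
$\la_i+\la_j-(2k+j-i)=d_a-d_b-1$, which is nonnegative exactly when $a>b$.
\end{proof}

\section{The reduction formula and tableaux}
\label{main}

\subsection{The operator $D$}
We define operators on the free $\Z[t]$-module spanned by the words. For
$a\geq2$, let $u_a$ exchange $\om_{a-1}$ and $\om_a$ if $\om_{a-1}>\om_a$, and
send $\om$ to zero otherwise. Clearly $u_a^2=0$. Let $M$ act on the first two
letters by
\begin{equation}
\label{Mdef}
\begin{aligned}
\sS_i\sC&\mapsto\sS_i\sC+t\,\sC\sS,\\
\sC\sL&\mapsto\sC\sL+t\,\sS_1\sC+t\,\sS_2\sC+t^2\,\sC\sS,\\
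\sS_i\sL&\mapsto\sS_i\sL+t\,\sS_i\sS,
\end{aligned}
\end{equation}
and fix all other words. Set
\[
D=\cdots(1+tu_3)(1+tu_2)\,M\,(1+tu_2)(1+tu_3)\cdots.
\]
For $n\geq2$, each factor preserves the span $V_n$ of the words with
$\om_a=\sS$ for all $a\geq n$, and $u_a$ vanishes on $V_n$ for $a\geq n$.
Hence $D$ is well defined. In every term, the exponent of $t$ is the decrease
in $|\la|$.

\begin{example}
Let $k=1$ and let $\la=(3,1)$ have type $1$. Showing three letters of each
word, we have
\[
D(\sS_1\sC\sL)=\sS_1\sC\sL+2t\,\sS_1\sL\sC+t\,\sC\sS\sL+t^2\,\sC\sL\sS
+t^2\,\sS_1\sS\sC+t^3\,\sS_1\sC\sS.
\]
The shapes on the right are $(3,1)$, $(2,1)$, $(3)$, $(2)$, $(1,1)$, and
$(1)$.
\end{example}

\subsection{Adjoining a variable}
Fix an admissible series $f$, and put
\[
\kappa(z)=\frac{1+tz}{1-tz},\qquad g=\kappa f.
\]
Then $g$ is also admissible. To {\em twist} a row is to multiply its series by
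$1+tz$ if its letter is $\sL$, and by $(1-tz)^{-1}$ if its letter is $\sS$.
For $a\geq1$, let $P_a(\om)$ be the value of (\ref{Fdef}) obtained by placing
$f$ in every row and then twisting
\[
\text{the $\sL$'s in positions $>a$ \ and \ the $\sS$'s in positions $\geq a$.}
\]
Define $P'_a$ in the same way, with $(g,-t)$ in place of $(f,t)$, and extend
both linearly. On $V_n$, only rows of length zero are twisted in $P_n$ and
$P'_n$. Therefore
\begin{equation}
\label{ends}
P_n(\la)=H_\la[f]\quad\text{and}\quad P'_n(\la)=H_\la[g]\qquad
\text{for $\la\in V_n$}.
\end{equation}

In the next two proofs, $z$ and $w$ denote the variables of the rows of the
$\sL$ and of the $\sS$ in question. Pairings are read off from Lemma
\ref{dict}(c).

\begin{lemma}
\label{step}
For $a\geq2$, we have $P_{a-1}=P_a\circ(1+tu_a)$ and
$P'_a=P'_{a-1}\circ(1+tu_a)$.
\end{lemma}
\begin{proof}
The operator $u_a$ preserves $\ell_k$ and the type, and position $0$ plays no
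role, so the following applies to $\wh F$ and $\wt F$ alike. In passing from
$P_a(\om)$ to $P_{a-1}(\om)$, we twist $\om_{a-1}$ if it is $\sS$, and $\om_a$
if it is $\sL$. If neither applies, then nothing changes and $u_a\om=0$. Five
cases remain for $\om_{a-1}\om_a$.

\smallskip
\noin {\em Cases $\sS\sC$ and $\sS\sS$.} The new factor is
$\frac{1}{1-tw}=1+\frac{tw}{1-tw}$. Its second term, divided by $t$, lowers
and twists the row of $\om_{a-1}$. For $\sS\sC$ this gives $P_a(u_a\om)$. For
$\sS\sS$ it gives zero by Lemma \ref{vanish}(a), as the next row is twisted
and is now longer by one.

\smallskip
\noin {\em Cases $\sC\sL$ and $\sL\sL$.} The new factor is $1+tz$. Its second
term lowers the row of $\om_a$ and leaves it untwisted. For $\sC\sL$ this
gives $P_a(u_a\om)$. For $\sL\sL$ we get two untwisted rows of length
$k+a-1>k$, hence zero by Lemma \ref{vanish}(b).

\smallskip
\noin {\em Case $\sS\sL$.} The new factor is
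\[
\frac{1+tz}{1-tw}=1+\frac{tz\,(1+w/z)}{1-tw}.
\]
Its second term lowers the row of $\sL$, unpairs the two rows, and twists the
row of $\sS$. This gives $P_a(u_a\om)$.

\smallskip
The first identity follows. Applied to $(g,-t)$, it reads
$P'_{a-1}=P'_a\circ(1-tu_a)$, which is equivalent to the second because
$u_a^2=0$.
\end{proof}

\begin{lemma}
\label{turn}
We have $P'_1=P_1\circ M$.
\end{lemma}
\begin{proof}
Since $(1-tz)\,g=(1+tz)f$ and $g/(1+tz)=f/(1-tz)$, the twisted rows carry the
same series in $P'_1$ and in $P_1$. The only other rows come from an $\sS$ in
position $0$ or an $\sL$ in position $1$, and these have an extra factor
$\kappa$ in $P'_1$. There is nothing to prove for $\om_0\om_1=\sC\sC$ or
$\sC\sS$. Write $\wh P$, $\wt P$ and $\wh P'$, $\wt P'$ for the coefficients
$\wh F$, $\wt F$ which enter $P_1$ and $P'_1$. Showing only the first two
letters of each word, we claim that the other cases are as follows:
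\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\om & \wh P'(\om)-\wh P(\om) & \wt P'(\om)-\wt P(\om)\\ \hline
\sS\sS & 0 & 0\\
\sS\sC & 2t\,\wh P(\sC\sS) & 0\\
\sC\sL & 2t\,\wh P(\sS\sC)+2t^2\,\wh P(\sC\sS) & \text{not needed}\\
\sS\sL & 2t\,\wh P(\sS\sS) & 2t\,\wt P(\sS\sS)
\end{array}
\]

In the first two lines $\wt F$ is unchanged, since it omits the row of
$\om_0$. For $\wh F$, the difference $\kappa(w)-1=\frac{2tw}{1-tw}$ lowers and
twists that row. This gives zero for $\sS\sS$, by Lemma \ref{vanish}(a), and
$2t\,\wh P(\sC\sS)$ for $\sS\sC$. The third line comes from
$\kappa(z)-1=2tz+\frac{2t^2z^2}{1-tz}$.

In the last line, $\kappa(z)-1=\frac{2tz}{1-tz}$ gives the entry for $\wt F$.
For $\wh F$ we use
\[
\kappa(z)\kappa(w)-1=\frac{2tz\,(1+w/z)}{(1-tz)(1-tw)}.
\]
This produces two unpaired rows of length $k$, each with the series
$f/(1-tz)$. The factor $(1-tz)^{-1}=1+\frac{tz}{1-tz}$ in the upper row may be
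replaced by $1$, by Lemma \ref{vanish}(a). We are left with
$2t\,\wh P(\sS\sS)$, and the claim is proved.

Now insert the table in (\ref{Fdef}). The quantity $\ell_k$ drops by one in
the last two lines, and
$P_1(\sS_1\sC)+P_1(\sS_2\sC)=2^{-\ell_k(\sS\sC)}\wh P(\sS\sC)$. The result is
(\ref{Mdef}).
\end{proof}

\begin{prop}
\label{adjoin}
If $f$ is admissible and $D\la=\sum_\mu D_{\la\mu}\,\mu$, then
\[
H_\la[\kappa f]=\sum_\mu D_{\la\mu}\,H_\mu[f].
\]
\end{prop}
\begin{proof}
Choose $n$ with $\la\in V_n$. Lemmas \ref{step} and \ref{turn} show that, on
$V_n$,
\[
P'_n=P'_1\circ(1+tu_2)\cdots(1+tu_n)
=P_1\circ M(1+tu_2)\cdots(1+tu_n)=P_n\circ D.
\]
The result follows from (\ref{ends}).
\end{proof}

\subsection{The coefficients of $D$}
Let $\la$ and $\mu$ have words $\om$ and $\ov\om$. A bar will mark all the
data attached to $\mu$. For $a\geq0$, put
\[
\de_a=p_a-\ov p_a,\qquad \ep_a=\de_a+q_a-\ov q_a.
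\]
Call $a\geq1$ {\em idle} if $\de_a=\ep_a=0$; all large $a$ are idle. Consider
the following conditions, imposed for every $a\geq1$:
\begin{itemize}
\item[(w1)] $\de_a,\ep_a\in\{0,1\}$;
\item[(w2)] if $\om_a=\ov\om_a=\sL$, then $(\de_a,\ep_a)\neq(0,1)$;
\item[(w3)] if $\om_a=\ov\om_a=\sS$, then $(\de_a,\ep_a)\neq(1,0)$.
\end{itemize}

\begin{prop}
\label{count}
If {\em (w1)--(w3)} hold and $\type(\la)+\type(\mu)\neq3$, then
$D_{\la\mu}=2^s\,t^{|\la|-|\mu|}$, where $s$ is the number of idle $a$ for
which $a+1$ is not idle. Otherwise $D_{\la\mu}=0$.
\end{prop}
\begin{proof}
We count the sequences of moves from $\om$ to $\ov\om$ in the expansion of
$D$. An {\em $a$-move} is an application of $u_a$ or, if $a=1$, of a
nontrivial term of $M$. It affects only positions $a-1$ and $a$, and raises
the letter in position $a$. For $a\geq2$ it can be {\em early} (before $M$) or
{\em late} (after $M$). Position $a\geq1$ is thus affected first by a possible
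early $(a+1)$-move, then by the $a$-moves, and finally by a possible late
$(a+1)$-move. So the $a$-moves, if any, together raise some letter $X$ to a
letter $Y>X$. If there are two of them, they are $\sL\nearrow\sC\nearrow\sS$.

In the free abelian group on $\sL,\sC,\sS$, set
\begin{equation}
\label{flux}
J_a=\sum_{b\geq a}(\ov\om_b-\om_b)=\de_a(\sC-\sL)+\ep_a(\sS-\sC),
\quad\text{so that}\quad J_a-J_{a+1}=\ov\om_a-\om_a.
\end{equation}
Only the $a$-moves change the letter counts in positions $\geq a$. Hence
$J_a=Y-X$ if there are $a$-moves, and $J_a=0$ if there are none. This shows
that (w1) is necessary, and we now assume it.

It remains to choose the term of $M$ and, for each non-idle $a+1\geq2$, one of
three options: an early move, a late move, or both (the last only if
$J_{a+1}=\sS-\sL$). The choices are valid when the prescribed changes in each
position $a$ lead from $\om_a$ to $\ov\om_a$. For $a\geq1$ this constrains
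only the option at $a+1$, so we may multiply the numbers of valid options.

If $a+1$ is idle, there is no choice, and the constraint holds by
(\ref{flux}). If $a$ is idle and $a+1$ is not, then a single move is valid,
whether early or late, and two moves are not. This gives a factor $2$. If
neither is idle, write $J_a=Y-X$ and $J_{a+1}=Y'-X'$. The three options
require the letter in position $a$ to change as follows:
\[
\begin{array}{ll}
\text{early:} & Y'\searrow X'=X\nearrow Y,\\
\text{late:} & X\nearrow Y=Y'\searrow X',\\
\text{both:} & \sC\searrow\sL=X'=X\nearrow Y=Y'=\sS\searrow\sC.
\end{array}
\]
Suppose that $J_a\neq J_{a+1}$. As $J_a-J_{a+1}$ is a difference of two
letters, exactly one of $X=X'$ and $Y=Y'$ holds. So exactly one line applies,
and it has the correct ends by (\ref{flux}). Suppose instead that
$J_a=J_{a+1}$, that is, $\om_a=\ov\om_a$. The three lines require this letter
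to be $Y$, $X$, or strictly between them, respectively. There is then one
valid option if $X\leq\om_a\leq Y$, and none otherwise. The excluded cases are
those in (w2) and (w3).

Finally, consider position $0$. Both words have $k$ letters $\sC$. Hence
$(\om_0,\ov\om_0)$ is $(\sS_i,\sC)$ if $J_1=\sS-\sC$, and is $(\sC,\sS_i)$ if
$J_1=\sC-\sL$, while $\om_0$ and $\ov\om_0$ agree up to subscripts if $J_1$ is
$0$ or $\sS-\sL$. By (\ref{Mdef}), exactly one term of $M$ fits, unless
$\{\om_0,\ov\om_0\}=\{\sS_1,\sS_2\}$, when none does.
\end{proof}

\subsection{Words and strips}
We next translate (w1)--(w3) into the language of diagrams.

\begin{prop}
\label{strips}
Conditions {\em (w1)--(w3)} hold if and only if $\mu\subset\la$ and $\la/\mu$
is a $k'$-horizontal strip. In this case, $n(\la/\mu)$ is the number $s$ of
Proposition \ref{count}.
\end{prop}
\begin{proof}
By Lemma \ref{dict}(a), either side implies that $\de_a\in\{0,1\}$ for all
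$a\geq1$, so we assume this. Note that $\ep_0=\de_0=\de_1$ and
$\ov d_a=d_a-\de_a$. Define
\[
\rho(d)=\phi(d)-\ov\phi(d),\qquad \sigma(d)=1+\phi(d)-\ov\phi(d-1).
\]
The bottom boxes of the left columns have strictly decreasing levels.
Therefore $\sigma\geq\rho$, and $\mu\subset\la$ if and only if $\rho\geq0$.
When $\mu\subset\la$, the number $\rho(d)$ counts the left boxes of $\la/\mu$
of level $d$, and $\sigma(d)\geq2$ if and only if $\la/\mu$ has vertically
adjacent left boxes of levels $d-1$ and $d$. Moreover, $\B$ consists of the
boxes $[p_a,k+a]$ with $a\geq1$ and $\de_a=0$. Lemma \ref{dict}(b) gives
\begin{equation}
\label{eps}
\ep_a=\begin{cases}\rho(d_a)&\text{if $\de_a=0$},\\
\sigma(d_a)&\text{if $\de_a=1$}.\end{cases}
\end{equation}
If $\om_a\neq\sL$ and $\de_a=1$, then $\ov\om_a\neq\sL$, $\de_{a+1}=1$, and
$\ov d_{a+1}=d_a$. In this case, with square brackets denoting $1$ for a true
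statement and $0$ for a false one, we have
\begin{equation}
\label{rho}
\rho(d_a)=q_a-\ov q_{a+1}=\ep_a-1+[\ov\om_a=\sC]=\ep_{a+1}-1+[\om_a=\sC].
\end{equation}

Suppose that $\la/\mu$ is a strip. Then $\ep_a\geq0$ by (\ref{eps}). If
$\ep_a\geq2$, then (s1) forces $\de_a=1$ and $\sigma(d_a)\geq2$. By (s3),
there is a $b$ with $\de_b=\de_{b+1}=0$, $d_b=d_a-1$, and $d_{b+1}=d_a$. Then
$b+1\leq a$, so $\ov d_a\geq\ov d_{b+1}=d_a$, contradicting $\de_a=1$. This
proves (w1). If (w2) fails at $a$, then columns $k+a$ and $k+a+1$ contain
boxes of $\B$ of level $d_a$, and $\rho(d_a)=1$, contrary to (s2). If (w3)
fails at $a$, then (\ref{rho}) gives $\rho(d_a)=-1$, which is impossible.

Conversely, assume (w1)--(w3). For $d\leq\ov d_0$ we have
$\phi(d)=\ov\phi(d)=k$, so $\rho(d)=0$. Any $d>\ov d_0$ is at least $d_0$, and
hence equals $d_a$ for a unique $a\geq0$ with $\om_a\neq\sL$. If $\de_a=0$,
then $\rho(d)=\ep_a\in\{0,1\}$. If $\de_a=1$, then (\ref{rho}) shows that
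$\rho(d)\leq1$, and that $\rho(d)<0$ only when $\ep_a=0$ and
$\om_a=\ov\om_a=\sS$. This is excluded by (w3) if $a\geq1$, and by
$\ep_0=\de_0$ if $a=0$. Hence $\mu\subset\la$ and (s1) holds.

If boxes of $\B$ in columns $k+a<k+b$ have the same level $d$, then $d_a=d_b$
and $\ov d_a=\ov d_b$, so $\om_a=\ov\om_a=\sL$. Now (w2) gives
$\rho(d)=\ep_a=0$, proving (s2).

Suppose next that $\la/\mu$ has vertically adjacent left boxes of levels $d$
and $d+1$. Then $d>\ov d_0$, so $d=d_a$ and $d+1=d_{a+1}$ for some $a$ with
$\om_a\neq\sL$. Since $\sigma(d_{a+1})\geq2$, (\ref{eps}) and (w1) force
$\de_{a+1}=0$. As $p_a=p_{a+1}$, we also have $\de_a=0$, and $a\geq1$ because
$\ov d_a=d>\ov d_0$. The boxes of $\B$ in columns $k+a$ and $k+a+1$ are as
required in (s3).

Finally, (\ref{eps}) shows that $\A$ consists of the boxes $[p_a,k+a]$ with
$a$ idle. Two of these share a vertex exactly when their columns are adjacent,
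since $p_a-p_{a+1}\leq1$. The components of $\A$ therefore correspond to the
maximal intervals of idle indices. One of these intervals is infinite and $s$
of them are finite.
\end{proof}

\subsection{The tableau formula}
Combining Propositions \ref{adjoin}, \ref{count}, and \ref{strips}, we obtain
the reduction formula; compare \cite[Theorem 2]{T2}.

\begin{thm}
\label{redthm}
For any typed $k$-strict partition $\la$ and admissible series $f$, we have
\[
H_\la\!\left[\frac{1+tz}{1-tz}\,f\right]
=\sum_\mu 2^{n(\la/\mu)}\,t^{|\la|-|\mu|}\,H_\mu[f],
\]
summed over all $\mu$ such that $\la/\mu$ is a typed $k'$-horizontal strip.
\end{thm}

\begin{thm}[{\cite[Theorem 3]{T2}}]
\label{tabthm}
Every typed $k$-strict partition $\la$ satisfies
\[
H_\la(x\,;y)=\sum_U2^{n(U)}(xy)^U,
\]
where $U$ ranges over the typed $k'$-bitableaux of shape $\la$.
\end{thm}
\begin{proof}
It suffices to treat finitely many variables $x_1,\ldots,x_N$. Let
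$E(z)=\prod_j(1+y_jz)$. Applying Theorem \ref{redthm} with $t=x_N,\ldots,x_1$
in turn gives
\[
H_\la(x\,;y)=\sum\ H_\mu[E]\,\prod_{i=1}^N
2^{n(\la^i/\la^{i-1})}\,x_i^{|\la^i|-|\la^{i-1}|},
\]
summed over all chains $\mu=\la^0\subset\cdots\subset\la^N=\la$ of typed
$k'$-horizontal strips.

We evaluate $H_\mu[E]$ as in \cite[Lemma 3]{T2}. When $f_1=E$, the exponent of
$z_1$ in the product in (\ref{coef}) is at most $k$, so $H_\mu[E]=0$ if
$\mu_1>k$. If $\mu_1\leq k$, then no rows are paired. The Vandermonde and
Jacobi-Trudi identities \cite[I.(3.5)]{M} give
\[
\wh F_\mu=\det(e_{\mu_i+j-i})=s_{\mu'}(y),
\]
where $\mu'$ is the conjugate of $\mu$. If $\mu_1=k$, the first row of this
matrix is $(e_k,0,\ldots,0)$, so that $e_k\wt F_\mu=\wh F_\mu$.

By (\ref{Fdef}), we conclude that $H_\mu[E]=s_{\mu'}(y)$ if $\mu_1\leq k$ and
$\type(\mu)\neq2$, and that $H_\mu[E]=0$ otherwise. The Schur polynomial
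$s_{\mu'}(y)$ is the generating function for the fillings of $\mu$ by
$\wh1,\ldots,\wh k$ which increase strictly along rows and weakly down columns
\cite[I.(5.12)]{M}, and there are no such fillings when $\mu_1>k$. This
completes the proof.
\end{proof}

\begin{thebibliography}{BKT3}

\bibitem[AF]{AF} D. Anderson and W. Fulton :
{\em Chern class formulas for classical-type degeneracy loci},
Compos. Math. {\bf 154} (2018), 1746--1774.

\bibitem[BKT1]{BKT1} A. S. Buch, A. Kresch and H. Tamvakis :
{\em Quantum Pieri rules for isotropic Grassmannians},
Invent. Math. {\bf 178} (2009), 345--405.

\bibitem[BKT2]{BKT2} A. S. Buch, A. Kresch and H. Tamvakis :
{\em A Giambelli formula for isotropic Grassmannians},
Selecta Math. (N.S.) {\bf 23} (2017), 869--914.

\bibitem[BKT3]{BKT3} A. S. Buch, A. Kresch and H. Tamvakis :
{\em A Giambelli formula for even orthogonal Grassmannians},
J. reine angew. Math. {\bf 708} (2015), 17--48.

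\bibitem[FK]{FK} S. Fomin and A. N. Kirillov :
{\em Combinatorial $B_n$-analogs of Schubert polynomials},
Trans. Amer. Math. Soc. {\bf 348} (1996), 3591--3620.

\bibitem[IM]{IM} T. Ikeda and T. Matsumura :
{\em Pfaffian sum formula for the symplectic Grassmannian},
Math. Z. {\bf 280} (2015), 269--306.

\bibitem[IMN]{IMN} T. Ikeda, L. C. Mihalcea and H. Naruse :
{\em Double Schubert polynomials for the classical groups},
Adv. Math. {\bf 226} (2011), 840--886.

\bibitem[L]{L} T. K. Lam :
{\em B and D analogues of stable Schubert polynomials and related insertion
algorithms}, Ph.D.\ thesis, M.I.T., 1994.

\bibitem[M]{M} I. G. Macdonald :
{\em Symmetric Functions and Hall Polynomials}, Second edition,
Clarendon Press, Oxford, 1995.

\bibitem[T1]{T1} H. Tamvakis :
{\em Giambelli, Pieri, and tableau formulas via raising operators},
J. reine angew. Math. {\bf 652} (2011), 207--244.

\bibitem[T2]{T2} H. Tamvakis :
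{\em A tableau formula for eta polynomials},
Math. Ann. {\bf 358} (2014), 1005--1029; arXiv:1109.6702.

\bibitem[T3]{T3} H. Tamvakis :
{\em Double eta polynomials and equivariant Giambelli formulas},
J. London Math. Soc. {\bf 94} (2016), 209--229.

\bibitem[T4]{T4} H. Tamvakis :
{\em Tableau formulas for skew Schubert polynomials},
Bull. London Math. Soc. {\bf 55} (2023); arXiv:2008.07034.

\bibitem[T5]{T5} H. Tamvakis :
{\em Tableau formulas for skew Grothendieck polynomials},
arXiv:2207.02905.

\bibitem[TW]{TW} H. Tamvakis and E. Wilson :
{\em Double theta polynomials and equivariant Giambelli formulas},
Math. Proc. Cambridge Philos. Soc. {\bf 160} (2016), 353--377.

\end{thebibliography}
\end{document}
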